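\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmo}{\mathbf{m}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sA}{\mathsf{A}}
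\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\begin{document}

\title[The critical scaling of the high-friction limit]{From nonlocal Euler--Korteweg to local Cahn--Hilliard: the critical scaling of the high-friction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal Euler--Korteweg system with friction $1/\eps$ and interaction range $\eta$ is known to converge to the degenerate Cahn--Hilliard equation if the data are smooth, positive and well prepared, and if $\eps$ lies below an unspecified, at least exponentially small, function of $\eta$. We show that the critical scaling is $\eps^2\sim\eta$, up to a logarithm. For potentials of subcritical growth, including the double well in three dimensions, convergence holds as soon as $\eps^2\le\eta|\log\eta|^{-A}$. The data only need bounded mass and energy. The result covers all admissible weak solutions, and all dissipative solutions whose pressure defect obeys the same bound; the latter exist globally. For $\eps^2\ge\eta$ we construct admissible weak solutions for which the conclusion fails. The proof rests on an entropy estimate obtained by optimal transport and on an endpoint inequality of Bernis type.
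\end{abstract}

\maketitle

\section{Introduction}

On the torus $\Td=\R^d/\mathbb Z^d$, $d\ge1$, we study the damped nonlocal Euler--Korteweg system in the diffusive time scale,
\begin{align}
&\p_t\rho+\frac1\eps\DIV(\rho\bu)=0,\label{EK1}\\
&\p_t(\rho\bu)+\frac1\eps\DIV(\rho\bu\otimes\bu)=-\frac1{\eps^2}\rho\bu-\frac1\eps\rho\nabla\big(F'(\rho)+B_\eta\rho\big).\label{EK2}
\end{align}
Here $B_\eta\rho=\eta^{-2}(\rho-\omega_\eta*\rho)$ and $\omega_\eta=\eta^{-d}\omega(\cdot/\eta)$, where $\omega\ge0$ is smooth, radial, supported in the unit ball and of integral one. With $D=\frac1{2d}\int|y|^2\omega$, the operator $B_\eta$ approximates $-D\Delta$. The formal limit as $\eps,\eta\to0$ is the degenerate Cahn--Hilliard equation
\begin{equation}\label{CH}
\p_t\rho=\DIV\big(\rho\nabla(F'(\rho)-D\Delta\rho)\big).
\end{equation}

For the local Euler--Korteweg system, the high-friction limit was justified by Lattanzio and Tzavaras \cite{LT} through the relative entropy method; see also \cite{GT,CL,GGSW}. These works assume that the limit equation has a smooth solution, which is not known globally in time. Elbar, Gwiazda, Skrzeczkowski and \'Swierczewska-Gwiazda \cite{EGSS} removed this assumption by working with \eqref{EK1}--\eqref{EK2}. They compare a measure-valued solution with the classical solution of the nonlocal Cahn--Hilliard equation, which converges to a weak solution of \eqref{CH} by \cite{ES}. For a fixed positive density in $C^3$ and vanishing initial velocity, they obtain convergence along \emph{some} sequence $\eps_n$ depending on $\eta_n$. Their error bound contains a factor at least as large as $\exp(C\eta^{-d-3})$, with norms of the nonlocal solution that are not controlled as $\eta\to0$. To our knowledge, no polynomial relation between $\eps$ and $\eta$ has been shown to suffice, and none has been shown to be necessary.

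We determine the critical relation up to a power of $|\log\eta|$, for arbitrary data of bounded energy. The proof uses no comparison solution and has three parts.

First, we need the entropy estimate. The usual multiplier $\nabla\log\rho$ is not admissible in \eqref{EK2}, so we use the displacement produced by one step of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. Its gradient is bounded from above, and this suffices because the convective stress is nonnegative. Related uses of optimal transport are the flow interchange of \cite{MMS}, the second-order Wasserstein inequalities of \cite{CCT}, and the pairing of positive tensors with convex potentials in \cite{Serre}. This part settles the range $\eps\lesssim\eta$.

Second, we control $\nabla\rho$ by the $L^1$ norm of $\rho\nabla\Delta\rho$, in every dimension. This is an endpoint relative of the inequalities of Bernis \cite{Bernis}; see \cite{Grun,LN} for multidimensional versions. It is proved by systematic integration by parts, in the spirit of \cite{DGG,JM}, with a multiplier that depends nonlinearly on $\Delta\rho$.

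Third, we apply this inequality to mollifications of $\rho$ at about $\log|\log\eta|$ scales between $\eta$ and $\eta^{1/4}$. Each scale costs a constant factor, which produces the logarithm in the result.

\subsection{Rigorous formulation of the main result}

\begin{Ass}[potential $F$]\label{ass}
The function $F\in C^2([0,\infty))$ is nonnegative, the pressure $p_F(r)=\int_0^r sF''(s)\diff s$ belongs to $C^2([0,\infty))$, and for some $k\ge2$ and $C>0$,
\[
C^{-1}r^{k-2}-C\le p_F''(r)\le C(1+r^{k-2}).
\]
We call $F$ \emph{subcritical} if $(d-2)(k-2)\le2$.
\end{Ass}

Since $F''=p_F'/r$, the function $F''$ obeys bounds of the same form. No smallness is imposed on the concave part of $F$.

\begin{Ex}
The assumption holds for $F=0$, for $F(r)=r^\gamma$ with $\gamma\ge2$, and for the double well $r^2(r-1)^2$. Every admissible potential is subcritical if $d\le2$. For $d=3$ the condition is $k\le4$.
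\end{Ex}

We write $\|\cdot\|_q$ for the norm of $L^q(\Td)$, and $[f]_\eta^2=\int fB_\eta f$. The energy of a state with momentum $\bmo=\rho\bu$ is
\[
E(\rho,\bmo)=\int\frac{|\bmo|^2}{2\rho}+\mathcal E(\rho),\qquad \mathcal E(\rho)=\frac12[\rho]_\eta^2+\int F(\rho).
\]

\begin{Def}\label{def:CH}
A function $\rho\ge0$ is a weak solution of \eqref{CH} with flux $\bJ$ if
\begin{gather*}
\rho\in C([0,T];L^2)\cap L^\infty(0,T;H^1\cap L^k)\cap L^2(0,T;H^2),\\
\rho^{k/2}\in L^2(0,T;H^1),\qquad |\bJ|^2/\rho\in L^1((0,T)\times\Td),
\end{gather*}
and, in the sense of distributions,
\[
\p_t\rho+\DIV\bJ=0,\qquad \bJ=D\nabla(\rho\Delta\rho)-D\Delta\rho\,\nabla\rho-\nabla p_F(\rho).
\]
\end{Def}

Such a function is also a weak solution in the sense of \cite[Definition 1.3]{EGSS}. Dissipative solutions of \eqref{EK1}--\eqref{EK2} are introduced in Definition \ref{def:diss}. Each carries a nonnegative measure $\pi$, the defect in the pressure, whose total mass on $(0,T)\times\Td$ we denote by $\Pi$. Weak solutions that satisfy the energy inequality are called \emph{admissible}. They are dissipative solutions with $\Pi=0$.

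\begin{thm}\label{thm:main}
There is $A=A(d,\omega)$ with the following property. Let $F$ satisfy Assumption \ref{ass}, and let $\eps_n,\eta_n\to0$. Let $(\rho_n,\bmo_n)$ be dissipative solutions on $[0,T]$ whose initial masses and initial energies $E_n^0$ are bounded. Assume one of the following:
\begin{enumerate}[label=\rm(\roman*)]
\item $F$ is subcritical and $\eps_n^2+\Pi_n=O(\eta_n|\log\eta_n|^{-A})$;
\item $\eps_n^2+\Pi_n=O(\eta_n^2)$.
\end{enumerate}
Then, along a subsequence,
\[
\sup_{t\in[0,T]}\|\rho_n(t)-\rho(t)\|_2\to0,\qquad \int_0^T[\rho_n-\rho]_{\eta_n}^2\diff t\to0,\qquad \frac{\bmo_n}{\eps_n}\rightharpoonup\bJ,
\]
where $\rho$ is a weak solution of \eqref{CH} with flux $\bJ$. For every $t\in[0,T]$,
\begin{equation}\label{limen}
\int\Big(\frac D2|\nabla\rho(t)|^2+F(\rho(t))\Big)+\int_0^t\!\!\int\frac{|\bJ|^2}{\rho}\le\liminf_{n\to\infty}E_n^0.
\end{equation}
\end{thm}

The initial densities may vanish, and the initial kinetic energy need not be small. For admissible weak solutions, (i) and (ii) restrict only $\eps_n$ and $\eta_n$. In general, the condition on $\Pi_n$ can be met for every choice of data.

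\begin{proposition}\label{prop:exist}
Let $\eps>0$, let $\eta\le\eta_0(F)$ and let $\delta>0$. For any data of finite mass and energy there is a dissipative solution on $[0,T]$ with $\Pi\le\delta$.
\end{proposition}

The power of $\eta$ in (i) is optimal for each of the two terms. Let $\rho_*$ be the periodic function equal to $x_1(1-x_1)$ for $0\le x_1\le1$.

\begin{thm}\label{thm:sharp}
Let $d\ge2$ and $F=0$. There are smooth positive densities $\rho^0_\eta$, converging to $\rho_*$ in $H^1$, such that the following holds for all $\eps\le1$ and $\eta\le1/8$, with $C=C(T)$.
\begin{enumerate}[label=\rm(\alph*)]
\item There is an admissible weak solution with $\rho(t)=\rho_\eta^0$ for all $t\in[0,T]$ and with initial kinetic energy at most $C\eta/\eps^2$.
\item There is a dissipative solution with $\rho(t)=\rho_\eta^0$ for all $t\in[0,T]$, with initial kinetic energy at most $C\eta$, and with $\Pi\le C\eta$.
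\end{enumerate}
The limit $\rho_*$ is not in $H^2$, so it is not a weak solution of \eqref{CH}.
\end{thm}

Thus Theorem \ref{thm:main} fails for admissible weak solutions when $\eps^2\ge c\eta$. If $\eta=o(\eps^2)$, it fails even with vanishing initial kinetic energy. By (b), no relation between $\eps$ and $\eta$ can replace the hypothesis on $\Pi$.

\begin{rem}
We do not know whether $\eps^2+\Pi=o(\eta)$ is already sufficient. For potentials that are not subcritical we only reach (ii). Assumption \ref{ass} covers both examples of \cite{EGSS}, but neither it nor the assumption made there contains the other. The data of Theorem \ref{thm:sharp} approach vacuum, so that theorem says nothing about a fixed positive initial density.
\end{rem}

\section{Physical meaning of the scaling}

This section is heuristic and is not used in the proofs.

\smallskip\noindent\underline{The contact angle.} For $F=0$, equation \eqref{CH} is the thin-film equation with linear mobility. The profile $\rho_*$ describes droplets that touch at a nonzero angle, and its local Korteweg stress is divergence free. The condition $\rho\in L^2(0,T;H^2)$ excludes such profiles and selects solutions with zero contact angle; see \cite{BBD,DGG}.

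\smallskip\noindent\underline{The cost of a corner.} In the nonlocal model a corner is out of equilibrium. To hold it in place one needs a stress of order one in a layer of width $\eta$. Velocity fluctuations can supply this stress, but friction then dissipates energy at the rate $\eta/\eps^2$. So a corner is affordable when $\eps^2\gtrsim\eta$. A defect in the pressure supplies the same stress without friction, which is why $\Pi$ enters the hypotheses.

\section{Dissipative solutions to the nonlocal Euler--Korteweg equation}

\subsection{Definition and basic estimates}
Put $p(r)=\frac{r^2}{2\eta^2}+p_F(r)$ and $U(r)=\frac{r^2}{2\eta^2}+F(r)$. By Assumption \ref{ass}, there are $\eta_0,c_F\in(0,1]$ such that $0\le c_Fp''\le U''$ for $\eta\le\eta_0$. We always assume $\eta\le\eta_0$. The force $\rho\nabla(F'(\rho)+B_\eta\rho)$ is understood as the distribution
\[
\cF[\rho]=\nabla p(\rho)-\eta^{-2}\rho\,\nabla\omega_\eta*\rho .
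\]
We use the formulation of measure-valued solutions by defect measures, as in \cite{BFH,FJL}.

\begin{Def}\label{def:diss}
A dissipative solution consists of weakly continuous functions $\rho:[0,T]\to L^k$, $\rho\ge0$, and $\bmo:[0,T]\to L^{2k/(k+1)}$, together with weak-$*$ measurable families of measures $\bS(t)$ (symmetric matrices) and $\pi(t)$ (scalars), such that
\[
\bS\ge\frac{\bmo\otimes\bmo}{\rho},\qquad\pi\ge0,
\]
and the following holds. With $\bJ=\bmo/\eps$ and $\bR=\bS+\pi I$,
\begin{equation}\label{sys}
\p_t\rho+\DIV\bJ=0,\qquad \eps^2\p_t\bJ+\bJ+\DIV\bR+\cF[\rho]=0
\end{equation}
in distributions. With $E^0=E(\rho(0),\bmo(0))$, for a.e.\ $t$,
\begin{equation}\label{en}
\frac12\int\tr\bS(t)+\mathcal E(\rho(t))+c_F\int\pi(t)+\frac1{\eps^2}\int_0^t\!\!\int\tr\bS\le E^0.
\end{equation}
\end{Def}

Admissible weak solutions are those with $\bS=\bmo\otimes\bmo/\rho$ and $\pi=0$. In the notation of \cite{EGSS}, $\bS=\overline{\rho\bu\otimes\bu}$ and $\pi=\overline{p(\rho)}-p(\rho)$. The sign conditions above are not part of the definition in \cite{EGSS}. Under Assumption \ref{ass}, they hold for every measure-valued solution generated by an approximating sequence, as in Step 1 below.

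Let $M$ bound the mass and $E^0$. We may assume that the mass is positive and that $\eps\le1$. We write $\lesssim$, $\simeq$ and $O(\cdot)$ in estimates whose constants depend only on $d$ and $\omega$. Constants $C,c>0$ may also depend on $F$, $M$ and $T$. The symbol of $B_\eta$ is
\[
b_\eta(\xi)=\eta^{-2}(1-\hat\omega(\eta\xi))\simeq\min(|\xi|^2,\eta^{-2}),\qquad\xi\in2\pi\mathbb Z^d .
\]
The functional $\mathcal E(\rho)=\int U(\rho)-\frac1{2\eta^2}\int\rho\,\omega_\eta*\rho$ is weakly lower semicontinuous, and so is $E$. Hence \eqref{en} gives, with $\cR:=\eps^2+\Pi$,
\begin{equation}\label{apriori}
\begin{gathered}
\sup_{t\in[0,T]}\Big([\rho]_\eta+\|\rho\|_2+\|\rho\|_k+\int\frac{|\bmo|^2}\rho\Big)\le C,\\
\int_0^T\!\!\int\frac{|\bJ|^2}\rho\le M,\qquad\int_0^T\!\!\int\tr\bR\le C\cR .
\end{gathered}
\end{equation}

\subsection{Existence of solutions with small defect}
For the barotropic Euler system, dissipative solutions with arbitrarily small defect were found in \cite{FJL}. Step 2 below is a variant of that idea.

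\begin{proof}[Proof of Proposition \ref{prop:exist}]
\step{Step 1: Some dissipative solution exists.} Let $V_N$ be the space of trigonometric vector polynomials of degree at most $N$. Approximate the data, with convergence of the energy, by smooth positive densities and velocities in $V_N$. Solve \eqref{EK1} exactly and \eqref{EK2} tested with $V_N$, for $\bu_N(t)\in V_N$. Local solutions come from the usual fixed point argument (cf.\ \cite[Section 4.2]{EGSS}), and testing with $\bu_N$ gives the energy equality.

A nonzero element of $V_N$ vanishes only on a null set. By compactness, $\int\rho|\bv|^2\ge c_N\|\bv\|_2^2$ for $\bv\in V_N$, uniformly over densities with given mass and bounded $L^2$ norm. So $\bu_N$ stays bounded in $V_N$, and the solution is global.

Along a subsequence, $\rho_N$ and $\bmo_N=\rho_N\bu_N$ converge weakly, uniformly in time, and $\nabla\omega_\eta*\rho_N$ converges uniformly. Define $\bS$, $\pi$ and $e$ by the weak-$*$ limits
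\[
\rho_N\bu_N\otimes\bu_N\rightharpoonup\bS,\qquad p(\rho_N)\rightharpoonup p(\rho)+\pi,\qquad U(\rho_N)\rightharpoonup U(\rho)+e.
\]
Convexity of $(\bmo\cdot a)^2/\rho$ for $a\in\R^d$, of $p$ and of $U-c_Fp$ gives $\bS\ge\bmo\otimes\bmo/\rho$ and $0\le c_F\pi\le e$. Thus \eqref{sys} and \eqref{en} hold.

\step{Step 2: Restarting.} Suppose that $\int\pi(t)>\delta/T$ on a set of times of positive measure, and let $t_1$ be the essential infimum of this set. By \eqref{en} and lower semicontinuity,
\[
E(\rho(t_1),\bmo(t_1))+\eps^{-2}\int_0^{t_1}\!\!\int\tr\bS\le E^0-c_F\delta/T .
\]
Keep the solution on $[0,t_1]$ and continue it by Step 1 from its state at $t_1$. The result is again a dissipative solution. Repeat the procedure on the new piece. Each restart lowers the nonnegative energy by $c_F\delta/T$, so there are finitely many. The final solution has $\int\pi(t)\le\delta/T$ for a.e.\ $t$.
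\end{proof}

\section{The entropy estimate}

Let $\mathcal I(\rho)=\|B_\eta\rho\|_2^2+[\rho^{k/2}]_\eta^2$.

\begin{proposition}\label{prop:entropy}
Every dissipative solution satisfies $\int_0^T\mathcal I(\rho)\diff t\le C(1+\cR/\eta^2)$.
\end{proposition}

For a smooth density $\rho>0$ and $\tau>0$, define
\[
\Phi(\rho)=\min_\sigma\Big\{\frac12W_2^2(\rho,\sigma)+\tau\int\sigma\log\sigma\Big\},
\]
where $\sigma$ ranges over densities with the same mass as $\rho$. We recall the standard facts on the minimizer $\sigma$. It is positive, and $-\tau\log\sigma$ is a Kantorovich potential from $\sigma$ to $\rho$ \cite[Section 8.3]{San}. In particular $\sigma$ is Lipschitz. Optimal maps between positive $C^{j,\alpha}$ densities on the torus are $C^{j+1,\alpha}$ diffeomorphisms \cite{CE}, so $\sigma$ is smooth by bootstrap. The optimal map from $\sigma$ to $\rho$ is
\[
\sT=\mathrm{id}+\bz,\qquad\bz=\tau\nabla\log\sigma,\qquad \sA:=\nabla\bz>-I,
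\]
and $\tilde\rho:=\rho\circ\sT=\sigma/\det(I+\sA)$. Its inverse is $\mathrm{id}-\nabla\varphi$, where $\nabla\varphi\circ\sT=\bz$ and $\nabla^2\varphi\circ\sT=I-(I+\sA)^{-1}$. Therefore $|\nabla\varphi|\le\sqrt d$ and
\begin{equation}\label{OT}
\nabla^2\varphi\le I,\qquad-\Delta\varphi\circ\sT\ge\log\frac{\tilde\rho}\sigma,\qquad\tr\sA\ge-\log\frac{\tilde\rho}{\sigma}.
\end{equation}

\begin{lem}\label{lem:JKO}
There is $\theta=\theta(d,\omega)\in(0,1)$ such that, for $\tau=\theta\eta^2$ and every smooth $\rho>0$ with $\int\rho+[\rho]_\eta\le C$,
\[
\int\cF[\rho]\cdot\nabla\varphi\ge c\,\eta^2\mathcal I(\rho)-C\eta^2,\qquad\int\rho|\nabla\varphi|^2\le C\eta^4\|B_\eta\rho\|_2 .
\]
\end{lem}

\begin{proof}
\step{Step 1: The pressure.} Write $p=\frac12(\eta^{-2}-C_1)r^2+c_1r^k+p_1$, where $c_1>0$, $p_1$ is convex and $p_1(0)=p_1'(0)=0$. Decreasing $\eta_0$, we have $\eta^{-2}\ge C_1$. For nondecreasing $q\in C^1$,
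\begin{equation}\label{ibp}
\int q(\sigma)\tr\sA=-\tau\int q'(\sigma)\frac{|\nabla\sigma|^2}{\sigma}\le0 .
\end{equation}
Since $p_1(r)/r$ is nondecreasing, \eqref{OT} and \eqref{ibp} give
\[
-\int p_1(\rho)\Delta\varphi\ge\int\sigma\Big(\frac{p_1(\tilde\rho)}{\tilde\rho}-\frac{p_1(\sigma)}\sigma\Big)\log\frac{\tilde\rho}\sigma\ge0 .
\]
Next let $j\ge2$, and apply $x\log x\ge x-1\ge\log x$ to $x=(\tilde\rho/\sigma)^{j-1}$. This gives
\begin{equation}\label{power}
-(j-1)\int\rho^j\Delta\varphi\ge\int(\rho^j-\sigma^j)\ge j(j-1)\tau\int\sigma^{j-2}|\nabla\sigma|^2 .
\end{equation}
The bound $\sA>-I$ and Taylor's formula for $\log\sigma$ imply $\sigma\circ\sT\ge\sigma$. Hence
\[
\int\rho^{k/2}\sigma^{k/2}\ge\int\sigma^k(\tilde\rho/\sigma)^{k/2-1}\ge\int\sigma^k\big(1-(\tfrac k2-1)\tr\sA\big)\ge\int\sigma^k,
\]
that is, $\|\rho^{k/2}-\sigma^{k/2}\|_2^2\le\int(\rho^k-\sigma^k)$. Together with \eqref{power}, this yields $\eta^2[\rho^{k/2}]_\eta^2\le C\theta^{-1}\int(\rho^k-\sigma^k)$. With $w=\omega_\eta*\rho$ we conclude that
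\begin{equation}\label{step1}
\int\cF[\rho]\cdot\nabla\varphi\ge\frac{\mathcal G}{\eta^{2}}+c\,\theta\eta^2[\rho^{k/2}]_\eta^2-\frac{C_1}2\int(\rho^2-\sigma^2),
\end{equation}
where $\mathcal G=\frac12\int(\rho^2-\sigma^2)-\int\rho\nabla w\cdot\nabla\varphi$.

\step{Step 2: The size of the displacement.} By \eqref{ibp},
\begin{equation}\label{Gamma}
\int(\rho^2-\sigma^2)=\Gamma+2\tau\|\nabla\sigma\|_2^2,\qquad\Gamma:=\int\sigma^2\Big(\frac1{\det(I+\sA)}-1+\tr\sA\Big).
\end{equation}
The last bracket is at least $\tr\sA-\log\det(I+\sA)\ge\frac12|\sA_-|^2$, where $\sA_-$ is the negative part of $\sA$. Let $\zeta=|\bz|^2/\tau$ and $n\ge2$. Integrating $\DIV(\sigma^2\zeta^{n-1}\bz)$ gives
\[
2\int\sigma^2\zeta^n=-\int\sigma^2\big(\zeta^{n-1}\tr\sA+2(n-1)\zeta^{n-2}\tau^{-1}\bz\cdot\sA\bz\big)\lesssim n\int\sigma^2\zeta^{n-1}|\sA_-|.
\]
We use H\"older's inequality and $|\sA_-|\le\sqrt d$, for $n=2$ and $n=d+2$. Since $|\bz|^2/\eta^2\le\zeta$, we obtain
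\begin{equation}\label{disp}
\int\sigma^2|\bz|^4(1+|\bz|/\eta)^{2d}\lesssim\tau^2\Gamma .
\end{equation}
For smooth $V$, expand $V\circ\sT$ and $\nabla V\circ\sT$ to first order, and note that $\sigma\bz=\tau\nabla\sigma$. By \eqref{disp} and Lemma \ref{lem:max}, where the norm $\|\cdot\|_{(\eta)}$ is defined,
\begin{equation}\label{taylor}
\Big|\int V(\rho-\sigma)-\tau\!\int\nabla V\cdot\nabla\sigma\Big|+\Big|\int\rho\nabla V\cdot\nabla\varphi-\tau\!\int\nabla V\cdot\nabla\sigma\Big|\lesssim\tau\sqrt\Gamma\,\|\nabla^2V\|_{(\eta)} .
\end{equation}

\step{Step 3: Coercivity.} Put
\begin{gather*}
X_\rho=\|\rho-w\|_2=\eta^2\|B_\eta\rho\|_2,\qquad X_\sigma=\|\sigma-\omega_\eta*\sigma\|_2,\\
P=\tau\int\nabla\sigma\cdot\nabla(\sigma-w),\qquad P_0=\tau\int\nabla\sigma\cdot\nabla(\sigma-\omega_\eta*\sigma),\qquad\Theta=\Gamma+P_0 .
\end{gather*}
In Fourier variables, $X_\sigma^2\simeq\sum\min(1,\eta|\xi|)^4|\hat\sigma|^2\lesssim P_0/\theta$. Let
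\[
e^2=\sum(1+\eta|\xi|)^{-2d-4}|\hat\rho-\hat\sigma|^2 .
\]
Apply \eqref{taylor} to all $V$ with $\sum(1+\eta|\xi|)^{2d+4}|\hat V|^2\le1$. This gives $e\lesssim\theta(X_\sigma+\sqrt\Gamma)\lesssim\sqrt{\theta\Theta}$. As $\hat\omega$ decays rapidly,
\[
|P-P_0|\lesssim\theta X_\sigma e\lesssim\theta\Theta,\qquad\|\sigma-w\|_2^2\lesssim X_\sigma^2+e^2\lesssim\Theta/\theta .
\]
Now take $V=w$, for which $\|\nabla^2w\|_{(\eta)}\lesssim\eta^{-2}X_\rho$. By \eqref{Gamma} and \eqref{taylor},
\[
\mathcal G=\tfrac12\Gamma+P+O(\theta X_\rho\sqrt\Gamma),\qquad X_\rho^2=\|\sigma-w\|_2^2+\Gamma+2P+O(\theta X_\rho\sqrt\Gamma).
\]
The second identity gives $X_\rho^2\lesssim\Theta/\theta$, so both error terms are $O(\sqrt\theta\,\Theta)$. We fix $\theta$ so small that $\mathcal G\ge\Theta/4$ and $X_\rho^2\ge\Theta/2$. Then $\mathcal G\gtrsim X_\rho^2\simeq\Theta$.

\step{Step 4: Conclusion.} We have $X_\rho\lesssim\eta[\rho]_\eta\le C\eta$ and $\|\nabla w\|_2\le C$. The identity $\tau\|\nabla\sigma\|_2^2=P+\tau\int\nabla\sigma\cdot\nabla w$ then gives $\|\nabla\sigma\|_2\le C$. So $\int(\rho^2-\sigma^2)\le C\eta^2$ by \eqref{Gamma}, and the first claim follows from \eqref{step1}. By \eqref{disp}, $\int\rho|\nabla\varphi|^2=\int\sigma|\bz|^2\lesssim\tau\sqrt\Gamma\lesssim\eta^2X_\rho$, which is the second claim.
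\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
\step{Step 1: Regularization.} Mollify \eqref{sys} in time and space at scale $\delta$, with a kernel that is strictly positive in space. On $(\delta,T-\delta)$ we get smooth functions $\rho^\delta>0$ and $\bJ^\delta$ that solve \eqref{sys} with two changes. The stress is
\[
\bR_\delta=\bR^\delta+\big(p(\rho)^\delta-p(\rho^\delta)\big)I,
\]
and the second equation has a right-hand side $\mathbf f_\delta$, the commutator of the term $\eta^{-2}\rho\nabla\omega_\eta*\rho$. Both $\mathbf f_\delta$ and $p(\rho)^\delta-p(\rho^\delta)$ tend to zero in $L^1$. By Jensen's inequality, $\bR_\delta\ge\eps^2\bJ^\delta\otimes\bJ^\delta/\rho^\delta$, and \eqref{apriori} persists up to $o(1)$. We drop $\delta$ from the notation.

\step{Step 2: A second-order inequality.} Let $\bv=\bJ/\rho$ and $\mathbf a=\p_t\bv+\bv\cdot\nabla\bv$. Write $\Phi(t)=\Phi(\rho(t))$. Use $\sigma(t)$ as a competitor at time $t+h$, with the coupling obtained by moving $\rho(t)$ along the flow of $\bv$. This gives, locally uniformly in $t$,
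\[
\Phi(t+h)\le\Phi(t)+h\int\bJ\cdot\nabla\varphi+\frac{h^2}2\int\rho\big(|\bv|^2+\mathbf a\cdot\nabla\varphi\big)+o(h^2).
\]
So $\Phi$ is locally semiconcave. At a.e.\ $t$ we have $\Phi'=\int\bJ\cdot\nabla\varphi$ and $\Phi''\le\int\rho(|\bv|^2+\mathbf a\cdot\nabla\varphi)$, and the singular part of $\Phi''$ is nonpositive. The momentum equation reads
\[
\eps^2\rho\,\mathbf a=-\bJ-\cF[\rho]-\DIV(\bR-\eps^2\rho\,\bv\otimes\bv)+\mathbf f .
\]
Since $\bR-\eps^2\rho\,\bv\otimes\bv\ge0$ and $\nabla^2\varphi\le I$, we get
\[
\eps^2\Phi''+\int\cF[\rho]\cdot\nabla\varphi\le\int\tr\bR-\int\bJ\cdot\nabla\varphi+\sqrt d\,\|\mathbf f\|_1 .
\]

\step{Step 3: Integration in time.} By Lemma \ref{lem:JKO} and Young's inequality,
\[
\Big|\int\bJ\cdot\nabla\varphi\Big|\le\frac c2\eta^2\mathcal I(\rho)+C\eta^2\Big(\int\frac{|\bJ|^2}\rho\Big)^{2/3}.
\]
Since $\|B_\eta\rho\|_2\le C/\eta$, we also have $\eps^2|\Phi'|\le C\eps\eta^{3/2}\le C(\eps^2+\eta^2)$. We integrate in time, use the first claim of Lemma \ref{lem:JKO}, and let $\delta\to0$. The functional $\mathcal I$ is continuous on nonnegative functions in $L^k$, so we obtain $\eta^2\int_0^T\mathcal I(\rho)\le C(\cR+\eta^2)$.
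\end{proof}

\section{An endpoint inequality of Bernis type}

Let $\mathsf P(y,r)$ be the projection of $y\in\R^d$ onto the closed ball of radius $r$ about the origin. It is $1$-Lipschitz in each argument.

\begin{proposition}\label{prop:bernis}
Let $\sigma>0$ be smooth on $\Td$, let $\Lambda>0$, and put
\[
g=\frac{\Lambda\sigma}{\Lambda\sigma+|\nabla\sigma|},\qquad\Psi=g\nabla\sigma,\qquad G=\int g^2\Big(|\nabla^2\sigma|^2+\frac{|\nabla\sigma|^4}{\sigma^2}\Big).
\]
There is $C_0=C_0(d)$ such that $Z=\Psi-C_0\,\mathsf P(\Lambda^{-2}\nabla\Delta\sigma,|\Psi|)$ satisfies
\begin{equation}\label{bernis}
\|\nabla\Psi\|_2^2+\Lambda^2\|\nabla\sigma-\Psi\|_2^2+\Big(\int\frac{|\Psi|^2}{\sigma}\Big)^2\lesssim G\lesssim-\int\nabla\Delta\sigma\cdot Z .
\end{equation}
\end{proposition}

Since $|Z|\lesssim|\Psi|\le\Lambda\sigma$, the right-hand side is bounded by a multiple of $\Lambda\|\sigma\nabla\Delta\sigma\|_1$.

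\begin{proof}
Let $s=|\nabla\sigma|$. The first inequality follows from the Cauchy--Schwarz inequality and the pointwise relations $|\nabla\Psi|\le g(|\nabla^2\sigma|+s^2/\sigma)$ and $\Lambda|\nabla\sigma-\Psi|=gs^2/\sigma$.

We turn to the second. Almost everywhere on $\{s=0\}$ we have $\nabla^2\sigma=0$, and all integrands below vanish. On $\{s>0\}$ put
\begin{gather*}
z=\frac s\sigma,\qquad\bn=\frac{\nabla\sigma}s,\qquad W=\frac{s^4}{\sigma^2},\qquad\sH=\frac{\sigma\nabla^2\sigma}{s^2},\\
\alpha=\tr\sH,\qquad\beta=\bn\cdot\sH\bn,\qquad Q=|\sH|^2-|\sH\bn|^2 .
\end{gather*}
Then $g=\Lambda/(\Lambda+z)$, $zg'(z)=-g(1-g)$ and $G=\int g^2W(1+|\sH|^2)$. Also $(\alpha-\beta)^2\le dQ$, because $Q=|(I-\bn\otimes\bn)\sH|^2$.

\step{Step 1: A family of identities.} Multiply
\[
\sigma\nabla\Delta\sigma=\DIV(\sigma^2\nabla^2\log\sigma)+\Delta\sigma\,\nabla\sigma
\]
by $g\nabla\log\sigma$ and integrate. We have $\nabla^2\log\sigma=z^2(\sH-\bn\otimes\bn)$ and $\nabla(g\nabla\log\sigma)=g(I-(1-g)\bn\otimes\bn)\nabla^2\log\sigma$. Hence
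\[
-\int\Psi\cdot\nabla\Delta\sigma=\int gW\,L_0,\qquad L_0:=Q+g|\sH\bn-\bn|^2-\alpha .
\]
Direct differentiation gives $\DIV(s^2\nabla\sigma/\sigma)=W(\alpha+2\beta-1)$ and
\[
\nabla\sigma\cdot\nabla z=sz^2(\beta-1),\qquad\nabla\sigma\cdot\nabla\alpha=\frac\sigma{s^2}\nabla\sigma\cdot\nabla\Delta\sigma+\frac{s^2}\sigma\alpha(1-2\beta).
\]
Let $\psi(z,\alpha)$ be Lipschitz, and constant for small $z$. Then the field $g\psi s^2\nabla\sigma/\sigma$ is Lipschitz, and its divergence is $gWL[\psi]+\psi_\alpha\Psi\cdot\nabla\Delta\sigma$, where
\[
L[\psi]=\psi\,\big(\alpha+\beta-g(1-\beta)\big)+z\psi_z(\beta-1)+\alpha\psi_\alpha(1-2\beta).
\]
Therefore
\begin{equation}\label{family}
\int gW\,(L_0+L[\psi])=-\int(1+\psi_\alpha)\,\Psi\cdot\nabla\Delta\sigma .
\end{equation}
We look for $\psi$ such that $L_0+L[\psi]\gtrsim g(1+|\sH|^2)$ pointwise.

\step{Step 2: A choice that works for all $z$.} Let $\nu=1/(8d)$ and
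\[
\kappa(\alpha)=\frac{2\alpha_+}{\sqrt{\nu^2+\alpha_+}},\qquad\text{so that}\quad0\le\kappa'\le\frac2\nu .
\]
For $\alpha\le0$ we have $L[\kappa]=0$. For $\alpha>0$, put $\gamma=\nu^2/(\nu^2+\alpha)$. Then $\alpha\kappa'=\kappa(1+\gamma)/2$, and so
\[
L[\kappa]=\kappa\big(\alpha+\tfrac12-g(1-\beta)+\gamma(\tfrac12-\beta)\big).
\]
Using $\kappa^2\le4\alpha$, $\gamma\alpha\le\nu^2$ and $\kappa\gamma\le2\nu$, we estimate
\begin{align*}
\kappa g|1-\beta|&\le\tfrac34g|\sH\bn-\bn|^2+\tfrac43\alpha,\\
\kappa\gamma(\tfrac12-\beta)&\ge-\tfrac12\kappa\gamma(\alpha-\beta)^2-\nu^2\kappa\ge-\tfrac18Q-\nu^2\kappa,\\
\kappa(\alpha+\tfrac12-\nu^2)&\ge4\alpha\sqrt{\tfrac12-2\nu^2}\ge\tfrac83\alpha .
\end{align*}
The last line is the inequality between the arithmetic and geometric means. For either sign of $\alpha$, it follows that
\[
L_0+L[\kappa]\ge\tfrac14\big(Q+g|\sH\bn-\bn|^2+|\alpha|\big)\ge\tfrac g4\big(|\sH-\bn\otimes\bn|^2+|\alpha|\big)\gtrsim g(1+|\sH|^2).
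\]
In the last step we used $1\le\sqrt d\,|\sH-\bn\otimes\bn|+|\alpha|$.

\step{Step 3: A choice that works for small $z$.} Let $\mu=1/(9d)$. For the constant function $1-\mu$,
\[
L_0+L[1-\mu]=|\sH|^2+\mu(1-\alpha-2\beta)+O\big((1-g)(1+|\sH|^2)\big).
\]
Since $|\alpha+2\beta|\le3\sqrt d\,|\sH|$, the first two terms add up to at least $\frac12(|\sH|^2+\mu)$.

\step{Step 4: Interpolation.} Let $\delta>0$ be small. Choose a smooth function $0\le\chi(z)\le1$ with $|z\chi'|\le\delta$, with $\chi=1$ for $z\ge\delta\Lambda$, and with $\chi=0$ for $z\le z_0\Lambda$, where $z_0=z_0(\delta)>0$. Take $\psi=(1-\chi)(1-\mu)+\chi\kappa$. Then $L_0+L[\psi]$ is a convex combination of the expressions in Steps 2 and 3, plus $z\chi'(\kappa-1+\mu)(\beta-1)$. This extra term is $O(\delta(1+|\sH|^2))$. Where $\chi<1$ we have $1-g\le\delta$. So for $\delta=\delta(d)$ small, \eqref{family} gives
\[
c_dG\le-\int\Psi\cdot\nabla\Delta\sigma+\frac2\nu\int_{\{z\ge z_0\Lambda\}}|\Psi||\nabla\Delta\sigma| .
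\]
Finally, for $\lambda\in(0,1)$ and $y\in\R^d$,
\[
|\Psi||y|\le\lambda^{-1}y\cdot\mathsf P(\Lambda^{-2}y,|\Psi|)+\lambda\Lambda^2|\Psi|^2 .
\]
On $\{z\ge z_0\Lambda\}$ we have $\Lambda^2|\Psi|^2\le z_0^{-2}g^2W$. We take $y=\nabla\Delta\sigma$ and $\lambda$ small, and absorb the last term into $c_dG$.
\end{proof}

\section{Convergence of nonlocal Euler--Korteweg to local Cahn--Hilliard}

For $\eta\le\ell\le1$, we measure the part of the energy that lives at scales below $\ell$ by
\[
\cD_\ell(\rho)=\sum_\xi\min(1,\ell^2|\xi|^2)\,b_\eta(\xi)|\hat\rho(\xi)|^2\lesssim\ell^2\|B_\eta\rho\|_2^2 .
\]
The kernel $K_\ell$ and the mollification $\cM_\ell$ are defined in Appendix \ref{app}.

\begin{lem}\label{lem:onestep}
Let $F$ be subcritical and $\eta\le\ell\le h\le1$. There is $C_*=C_*(d,\omega)\ge2$ such that every dissipative solution satisfies
\[
\frac1h\int_0^T\cD_h(\rho)\diff t\le\frac{C_*}\ell\int_0^T\cD_\ell(\rho)\diff t+C\Big(h+\frac\cR\ell+\frac{\eps^2h^3}{\ell^4}\Big).
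\]
\end{lem}

\begin{proof}
\step{Step 1: The test function.} Let $\sigma=\cM_\ell\rho$ and $\Lambda=1/h$. At each time, define $\Psi$, $G$ and $Z$ by Proposition \ref{prop:bernis}, and put
\[
Y=\frac{K_\ell*Z}{\sigma}.
\]
Since $|Z|\lesssim\Lambda\sigma$, Lemma \ref{lem:moll}(b) gives $|\nabla^jY|\lesssim\Lambda\ell^{-j}$ for $j\le3$. By the continuity equation, $|\p_t\nabla^j\sigma|\lesssim\ell^{-j-1}K_\ell*|\bJ|$. The field $\Psi$ is $1$-Lipschitz as a function of $\nabla\sigma$ and $\Lambda$-Lipschitz as a function of $\sigma$. As $\Lambda\ell\le1$, we get $|\p_tZ|\lesssim h^2\ell^{-4}K_\ell*|\bJ|$, and then
\begin{equation}\label{dtY}
|\p_tY|\lesssim\frac{h^2}{\ell^4}\,\frac{K_\ell*|\bJ|}{\sigma}.
\end{equation}
Thus $Y$ is smooth in space and Lipschitz in time, and we may test \eqref{sys} with it:
\begin{equation}\label{tested}
\int_0^T\langle\cF[\rho],Y\rangle=\int_0^T\!\!\int\big(\bR:\nabla Y-\bJ\cdot Y+\eps^2\bJ\cdot\p_tY\big)-\eps\Big[\int\bmo\cdot Y\Big]_0^T .
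\end{equation}

\step{Step 2: The capillary force.} We have $\cF[\rho]=\rho\nabla B_\eta\rho+\nabla p_F(\rho)$. With $r=\rho-\sigma$, split
\[
\rho\nabla B_\eta\rho=\sigma\nabla B_\eta\rho+r\nabla B_\eta\sigma+r\nabla B_\eta r .
\]
By Lemma \ref{lem:moll}(a), the first term paired with $Y$ equals $-D\int\nabla\Delta\sigma\cdot Z$. By Lemmas \ref{lem:moll}(d) and \ref{lem:stress}, the other two contribute $O(\Lambda\ell^{-1}\cD_\ell(\rho))$. So by \eqref{bernis} there is $c_*=c_*(d,\omega)>0$ such that
\[
\langle\rho\nabla B_\eta\rho,Y\rangle\ge c_*G-O\big(\Lambda\ell^{-1}\cD_\ell(\rho)\big).
\]

\step{Step 3: The potential.} We write
\[
\langle\nabla p_F(\rho),Y\rangle=-\int(p_F(\rho)-p_F(\sigma))\DIV Y+\int F''(\sigma)\nabla\sigma\cdot K_\ell*Z .
\]
By Lemma \ref{lem:press} and Young's inequality, the first integral is at most
\[
\Lambda\ell^{-1}\big(\cD_\ell(\rho)+C\ell^2+C\eta^2\mathcal I(\rho)\big)
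\]
in absolute value. Let $q=d$ if $d\ge3$, and $q=4$ otherwise. Define $q_*$ by $1/q+1/q_*=1/2$, so that $H^1\subset L^{q_*}$. Since $\|\sigma\|_{H^1}\le C$ and $F$ is subcritical, $\|F''(\sigma)\|_q\le C$. The second integral is therefore bounded by $C\|\Psi\|_{q_*}\le C(1+\sqrt G)\le\frac14c_*G+C$.

\step{Step 4: The right-hand side of \eqref{tested}.} By \eqref{apriori}, the stress contributes at most $C\Lambda\cR/\ell$. The boundary terms are at most $C\eps\Lambda\le C(\Lambda\eps^2/\ell+1)$. By Lemma \ref{lem:moll}(c) and \eqref{bernis}, $\int\rho|Y|^2\lesssim\sqrt G$, so
\[
\Big|\int\bJ\cdot Y\Big|\le\frac{c_*}4G+C\Big(\int\frac{|\bJ|^2}\rho\Big)^{2/3}.
\]
By \eqref{dtY} and Lemma \ref{lem:moll}(c), $\int|\bJ||\p_tY|\lesssim h^2\ell^{-4}\int|\bJ|^2/\rho$.

\step{Step 5: Conclusion.} We collect these bounds and use Proposition \ref{prop:entropy} for the term with $\mathcal I(\rho)$. The result is
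\[
\int_0^TG\diff t\lesssim\frac\Lambda\ell\int_0^T\cD_\ell(\rho)\diff t+C\Big(1+\frac{\Lambda\cR}\ell+\frac{\eps^2h^2}{\ell^4}\Big).
\]
On the other hand, Lemma \ref{lem:moll}(d) and \eqref{bernis} give
\[
\cD_h(\rho)\lesssim[\rho-\sigma]_\eta^2+h^2\|\nabla\Psi\|_2^2+\|\nabla\sigma-\Psi\|_2^2\lesssim\cD_\ell(\rho)+h^2G .
\]
The two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{Step 1: No energy remains at small scales.} We claim that
\begin{equation}\label{key}
\limsup_{n\to\infty}\int_0^T\cD_h(\rho_n)\diff t\le Ch^2\qquad\text{for every fixed }h\in(0,1].
\end{equation}
In case (ii) this follows from Proposition \ref{prop:entropy}. In case (i) we drop the index $n$. Let $j_*\ge0$ be the smallest integer with $\eta^{-(3/4)^{j_*+1}}\le2$, and put
\[
\ell_j=\eta^{\,1-(3/4)^{j_*+1-j}},\qquad a_j=\frac1{\ell_j}\int_0^T\cD_{\ell_j}(\rho)\diff t,\qquad0\le j\le j_* .
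\]
Then $\eta\le\ell_0\le2\eta$, $\ell_{j_*}=\eta^{1/4}$ and $\ell_{j+1}^3/\ell_j^4=1/\eta$. Proposition \ref{prop:entropy} and Lemma \ref{lem:onestep} give
\[
a_0\le C(\eta+\cR/\eta),\qquad a_{j+1}\le C_*a_j+C(\eta^{1/4}+\cR/\eta).
\]
For small $\eta$, minimality of $j_*$ gives $(4/3)^{j_*}\le\log_2(1/\eta)$. With $A=1+\log C_*/\log(4/3)$ we obtain
\[
a_{j_*}\le C|\log\eta|^{A-1}\big(\eta^{1/4}+\cR/\eta\big)\to0 .
\]
We apply Lemma \ref{lem:onestep} once more, with $\ell=\eta^{1/4}$ and $h$ fixed. Since $\cR/\ell\to0$ and $\eps^2/\ell^4\to0$, this proves \eqref{key}.

\step{Step 2: Compactness.} By \eqref{apriori}, $\bJ_n$ is bounded in $L^2(0,T;L^{2k/(k+1)})$. Hence each Fourier coefficient of $\rho_n$ is equicontinuous in time. Moreover, $\sum_{|\xi|>R}|\hat\rho_n|^2\le C(R^{-2}+\eta_n^2)$. So along a subsequence $\rho_n\to\rho$ in $L^2$, uniformly in time, and $\bJ_n\rightharpoonup\bJ$. Since $b_\eta(\xi)\to D|\xi|^2$, lower semicontinuity in \eqref{en} gives \eqref{limen} and $\rho\in L^\infty(0,T;H^1\cap L^k)$. Continuity of the Fourier coefficients then gives $\rho\in C([0,T];L^2)$.

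By Fatou's lemma and \eqref{key},
\[
\int_0^T\sum_\xi\min(h^{-2},|\xi|^2)\,|\xi|^2|\hat\rho|^2\diff t\le C .
\]
Letting $h\to0$ shows that $\rho\in L^2(0,T;H^2)$. The frequencies $|\xi|>1/h$ contribute at most $\cD_h(\rho_n)$ to $[\rho_n]_{\eta_n}^2$. Hence \eqref{key} also gives
\begin{equation}\label{strong}
\int_0^T[\rho_n-\rho]_{\eta_n}^2\diff t\to0 .
\end{equation}

\step{Step 3: The pressure.} We show that $p_F(\rho_n)\to p_F(\rho)$ in $L^1((0,T)\times\Td)$ and that $\rho^{k/2}\in L^2(0,T;H^1)$.

In case (i), Lemma \ref{lem:press} and Proposition \ref{prop:entropy} give $p_F(\rho_n)-p_F(\cM_{\eta_n}\rho_n)\to0$ in $L^1$. The functions $\cM_{\eta_n}\rho_n$ converge to $\rho$ in $L^2$ and are bounded in $L^\infty(0,T;L^{2k-2})$, which gives the convergence. With the exponents $q,q_*$ from the proof of Lemma \ref{lem:onestep},
\[
\int\rho^{k-2}|\nabla\rho|^2\le\|\rho^{k-2}\|_q\|\nabla\rho\|_2\|\nabla\rho\|_{q_*}\le C\|\rho\|_{H^2}.
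\]

In case (ii), the functions $f_n=\rho_n^{k/2}$ satisfy $\int_0^T[f_n]_{\eta_n}^2\le C$. So $f_n-\omega_{\eta_n}*f_n\to0$ in $L^2$, while $\omega_{\eta_n}*f_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Thus $\rho_n^k$ is uniformly integrable, and both claims follow.

\step{Step 4: The limit equation.} Let $\phi$ be a smooth test field. By Lemma \ref{lem:stress} with $\ell=1$, the quadratic form $f\mapsto\langle f\nabla B_\eta f,\phi\rangle$ is bounded by $C_\phi(\|f\|_2^2+[f]_\eta^2)$, uniformly in $\eta$. By \eqref{strong}, we may replace $\rho_n$ by $\rho$ in its time integral. Since $\rho\in L^2(0,T;H^2)$,
\[
\int_0^T\langle\rho\nabla B_{\eta_n}\rho,\phi\rangle=-\int_0^T\!\!\int B_{\eta_n}\rho\,\DIV(\rho\phi)\to D\int_0^T\!\!\int\Delta\rho\,\DIV(\rho\phi).
\]
The terms $\eps_n^2\p_t\bJ_n$ and $\DIV\bR_n$ tend to zero in distributions by \eqref{apriori}. So \eqref{sys} passes to the limit and gives the equations of Definition \ref{def:CH}.
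\end{proof}

\section{Failure of convergence at the critical scaling}

We use the following special case of Feireisl's existence theorem for the abstract Euler system \cite{Fei}, which rests on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. The subsolution required there is $\bw=0$, with zero flux.

\begin{thm}[\cite{Fei}]\label{thm:ci}
Let $r$ and $e$ be continuous and positive on $[0,T_1]\times\mathbb T^2$. There is a bounded field $\bw:[0,T_1]\to L^2(\mathbb T^2;\R^2)$, weakly continuous in time, with $\bw(0)=\bw(T_1)=0$ and
\[
\DIV\bw=0,\qquad\p_t\bw+\DIV\Big(\frac{\bw\otimes\bw}r-\frac{|\bw|^2}{2r}I\Big)=0,\qquad\frac{|\bw|^2}{2r}=e\quad\text{a.e.}
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The densities below depend only on $x_1$. We may therefore work with $d=2$ and extend the solutions trivially in the other variables.

\step{Step 1: The stress that holds the corner.} Take $|x_1|\le1/2$. The operator $B_\eta$ annihilates affine functions, and $\p_1\rho_*=\sgn x_1-2x_1$. So $\p_1B_\eta\rho_*=\eta^{-2}(\sgn x_1-\omega_\eta*\sgn x_1)$ near the origin. This function is odd, is supported in $|x_1|\le\eta$, and takes values in $[0,\eta^{-2}]$ for $x_1>0$.

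Let $\rho_\eta^0$ be the convolution of $\rho_*$ in $x_1$ with a smooth even mollifier that is supported in $[-\eta,\eta]$ and nonincreasing on $[0,\eta]$. Then $\p_1B_\eta\rho_\eta^0$ has the same three properties, with support in $|x_1|\le2\eta$. On this set $0<\rho_\eta^0\le3\eta$. The function
\[
\Sigma(x_1)=\int_{|x_1|}^{1/2}\rho_\eta^0\,\p_1B_\eta\rho^0_\eta
\]
is smooth and periodic, and
\begin{equation}\label{hold}
\nabla\Sigma+\cF[\rho_\eta^0]=0,\qquad\Sigma\ge0,\qquad\bar\Sigma:=\int\Sigma\le24\eta .
\end{equation}

\step{Step 2: A weak solution.} Let $T_1\ge2\eps^2$ and $L>0$. Apply Theorem \ref{thm:ci} with
\[
r=\eps\exp(t/\eps^2)\,\rho_\eta^0,\qquad e=\eps^{-1}\exp(t/\eps^2)\big(\Sigma+L\exp(-4t/\eps^2)\big),
\]
and put $\bmo=\exp(-t/\eps^2)\bw$. Then $\DIV\bmo=0$ and $|\bmo|^2/(2\rho_\eta^0)=\Sigma+L\exp(-4t/\eps^2)$ almost everywhere. Moreover,
\[
\p_t\bmo+\frac{\bmo}{\eps^2}+\frac1\eps\DIV\frac{\bmo\otimes\bmo}{\rho_\eta^0}=\frac1\eps\nabla\Sigma .
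\]
By \eqref{hold}, the pair $(\rho_\eta^0,\bmo)$ is a weak solution of \eqref{EK1}--\eqref{EK2}. For a.e.\ $t$, its kinetic energy is $E_{\rm kin}(t)=\bar\Sigma+L\exp(-4t/\eps^2)$. We take such a time $t_0\in(0,\eps^2)$ as the initial time.

\step{Step 3: The energy inequality.} We need the following quantity to be nonpositive on $[t_0,T_1]$:
\[
E_{\rm kin}(t)-E_{\rm kin}(t_0)+\frac2{\eps^2}\int_{t_0}^tE_{\rm kin}=\frac L2\big(\mathrm e^{-4t/\eps^2}-\mathrm e^{-4t_0/\eps^2}\big)+\frac{2\bar\Sigma(t-t_0)}{\eps^2}.
\]
It is convex in $t$ and vanishes at $t_0$. It is nonpositive at $T_1$ if
\[
L=\frac{96\,\eta T_1}{(\mathrm e^{-4}-\mathrm e^{-8})\eps^2}.
\]
With this $L$ the solution is admissible on $[t_0,T_1]$, and $E_{\rm kin}(t_0)\le C\eta T_1/\eps^2$. The choice $T_1=T+2$ proves (a).

For (b), take $T_1=2\eps^2$. Since $\bmo(T_1)=0$, we can continue the solution after $T_1$ by $\rho=\rho_\eta^0$, $\bmo=0$, $\bS=0$ and $\pi=\Sigma$. The equations hold by \eqref{hold}. Inequality \eqref{en} holds because $c_F\bar\Sigma\le E_{\rm kin}(T_1)$. Finally, $\Pi\le24T\eta$.
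\end{proof}

\appendix
\section{Some inequalities}\label{app}

The first lemma is a form of Peetre's maximal inequality. Put $\|f\|_{(\eta)}^2=\sum(1+\eta|\xi|)^{2d}|\hat f|^2$.

\begin{lem}\label{lem:max}
The function $f^*(x)=\sup_{y\in\R^d}(1+|y|/\eta)^{-d}|f(x+y)|$ satisfies $\|f^*\|_2\lesssim\|f\|_{(\eta)}$.
\end{lem}

\begin{proof}
Let $H=\sum_{j\le d}\eta^{2j}|\nabla^jf|^2$. Sobolev's inequality on balls of radius $\eta$ gives
\[
f^*(x)^2\lesssim\int_{\R^d}\eta^{-d}(1+|y|/\eta)^{-2d}H(x+y)\diff y .
\]
We integrate in $x$.
\end{proof}

Let $K(x)$ be the multiple of $(1+|x|^2)^{-(d+3)/2}$ with integral one. Let $\mathsf E$ be the fundamental solution of $-\Delta$ on $\R^d$, and put $N=D^{-1}(\mathsf E-\omega*\mathsf E)$. By the mean value property, $N$ is nonnegative and supported in the unit ball. Testing $-D\Delta N=\delta_0-\omega$ with $|x|^2$ gives $\int N=1$. With the same scaling as for $\omega_\eta$, we define
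\[
\cM_\ell f=K_\ell*N_\eta*f,\qquad\eta\le\ell\le1 .
\]

\begin{lem}\label{lem:moll}
Let $0\le\rho\in L^2$ be nonzero, and let $\sigma=\cM_\ell\rho$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $B_\eta(K_\ell*\rho)=-D\Delta\sigma$;
\item $\sigma\simeq K_\ell*\rho$, $K_\ell*K_\ell\lesssim K_\ell$, and $|\nabla^jK_\ell|+|\nabla^jK_\ell*N_\eta|\lesssim\ell^{-j}K_\ell$ for $j\le4$;
\item $\int\rho\,(K_\ell*|f|)^2/\sigma^2\lesssim\int|f|^2/v$ for $v=\rho$ and for $v=\sigma$;
\item $\|\nabla\sigma\|_2\lesssim[\rho]_\eta$, and $[\rho-\sigma]_\eta^2+\ell^{-2}\|\rho-\sigma\|_2^2+\ell^4\|\nabla B_\eta\sigma\|_2^2\lesssim\cD_\ell(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definition of $N$. Part (b) follows from $|\nabla^jK|\lesssim K$, from $K*K\lesssim K$, and from $K(x+y)\simeq K(x)$ for $|y|\le1$.

For (c), note that on any ball $\mathcal B$ of radius $\ell$ we have $\sigma\gtrsim\ell^{-d}\int_{\mathcal B}\rho$. Hence $\int_{\mathcal B}\rho/\sigma\lesssim\ell^d$, and so $K_\ell*(\rho/\sigma)\lesssim1$. By the Cauchy--Schwarz inequality and (b), $(K_\ell*|f|)^2\lesssim\sigma\,K_\ell*(|f|^2/v)$. We multiply by $\rho/\sigma^2$ and integrate.

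For (d), the symbol $m$ of $\cM_\ell$ satisfies $|1-m|\lesssim\min(1,\ell^2|\xi|^2)\lesssim\ell^2b_\eta(\xi)$ and $|m|\lesssim(1+\ell|\xi|)^{-2}$. We conclude by Plancherel's theorem.
\end{proof}

\begin{lem}\label{lem:stress}
Let $r\in L^2$, and let $|\nabla^jY|\le\ell^{-j}$ for $j=1,3$. Then the distribution $r\nabla B_\eta r=\eta^{-2}(\frac12\nabla r^2-r\nabla\omega_\eta*r)$ satisfies
\[
|\langle r\nabla B_\eta r,Y\rangle|\lesssim\ell^{-3}\|r\|_2^2+\ell^{-1}[r]_\eta^2 .
\]
\end{lem}

\begin{proof}
We write $2r(x)r(x-y)=r(x)^2+r(x-y)^2-|r(x)-r(x-y)|^2$ and use that $\nabla\omega$ is odd. This gives
\begin{multline*}
\langle r\nabla B_\eta r,Y\rangle=-\frac12\int r^2B_\eta\DIV Y\\
+\frac1{4\eta^2}\iint\nabla\omega_\eta(y)\cdot\big(Y(x)-Y(x-y)\big)\,|r(x)-r(x-y)|^2\diff y\diff x .
\end{multline*}
For the first term, $|B_\eta\DIV Y|\lesssim\ell^{-3}$. For the second, we use Plancherel's theorem and $\int|y||\nabla\omega_\eta(y)||1-\mathrm e^{i\xi\cdot y}|^2\diff y\lesssim\eta^2b_\eta(\xi)$.
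\end{proof}

\begin{lem}\label{lem:press}
Let $F$ be subcritical, and let $\rho\ge0$ satisfy $\int\rho+[\rho]_\eta\le C$. Then
\[
\|p_F(\rho)-p_F(\cM_\ell\rho)\|_1\le C\ell\sqrt{\cD_\ell(\rho)}+C\eta^2[\rho^{k/2}]_\eta^2 .
\]
\end{lem}

\begin{proof}
Let $\sigma=\cM_\ell\rho$ and $\sigma_0=\cM_\eta\rho$. Both are bounded in $H^1\subset L^{2k-2}$. Since $|p_F'(r)|\le C(1+r^{k-1})$, we get
\[
\|p_F(\rho)-p_F(\sigma)\|_1\le C\|\rho-\sigma_0\|_2+C\|\sigma_0-\sigma\|_2+C\int_{\{\rho>4\sigma_0\}}\rho^k .
\]
The first two terms are at most $C\ell\sqrt{\cD_\ell(\rho)}$ by Lemma \ref{lem:moll}(d). Let $\mathcal K=K_\eta*N_\eta$ and $f=\rho^{k/2}$. If $\rho(x)>4\sigma_0(x)$, then by Markov's inequality the set $\{y:\rho(x-y)\le\rho(x)/2\}$ has $\mathcal K$-measure at least $1/2$. Hence
\[
\int_{\{\rho>4\sigma_0\}}\rho^k\le C\iint\mathcal K(y)|f(x)-f(x-y)|^2\diff y\diff x\le C\eta^2[f]_\eta^2 .\qedhere
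\]
\end{proof}

\end{document}
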